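**Multiplicities of points on Schubert varieties in quantum Graßmannians**

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the multiplicity, and the Hilbert series of the tangent cone, at every point of every Schubert variety in a quantum Graßmannian, in arbitrary characteristic. We first describe them by sets of affine reflections, which extends the description conjectured by Kreiman and Lakshmibai for ordinary Graßmannians. We then give a closed formula: the multiplicity is a Rosenthal–Zelevinsky determinant times a power of $\binom{n-2}{d-1}$. The proofs combine growth diagrams on a cylinder with the fact that a transversal slice is a flat family of cones.

## 1. Introduction

The multiplicity of a singular point, and the Hilbert series which refines it, are well understood for Schubert varieties in Graßmannians. Rosenthal and Zelevinsky [20] expressed the multiplicity as a determinant. Krattenthaler interpreted it by nonintersecting lattice paths [11], and proved in [12] the conjecture of Kreiman and Lakshmibai [15] that it counts certain maximal sets of reflections. He also converted their conjecture on the Hilbert function into an enumeration of paths by turns. That conjecture was proved in [10] and [14]. There are now analogous results for cominuscule flag varieties [8, 9] and for covexillary Schubert varieties [1, 17].

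The *quantum Graßmannian*, or Drinfeld's space of quasi-maps, compactifies the space of maps of given degree from $\mathbb P^1$ to a Graßmannian. It arose in control theory [19] and in the theory of semi-infinite flags [4], and in degree $0$ it is the Graßmannian itself. The degrees of its Schubert varieties are known [18], as are their equations [23]. To our knowledge, their multiplicities have not been determined. One obstacle is that, in positive degree, the natural affine charts are no longer cones.

The purpose of this paper is to solve this problem at all points. We show that a transversal slice is a *flat family* of cones. Its Hilbert series can then be computed in two ways. Counting standard monomials leads to sets of affine reflections, and passing to a general member of the family leads to a product formula.

The paper is organised as follows. In Section 2 we fix notation and state the description by reflections (Theorem 1). Section 3 contains its proof. The product formula is Theorem 2 in Section 4. The remarks following it give an application to periodic multitriangulations and list what remains open.

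## 2. Multiplicities and sets of affine reflections

Let $K$ be an algebraically closed field, and let $0<d<n$. We extend the standard basis $e_1,\dots,e_n$ of $K^n$ to a $K$-basis of $K[z,z^{-1}]^n$ by $e_{i+n}=ze_i$.

Let $\mathcal L$ be the set of increasing integer sequences $\sigma=(\sigma_\ell)_{\ell\in\mathbb Z}$ with $\sigma_{\ell+d}=\sigma_\ell+n$. Ordered componentwise, it is a distributive lattice. We identify $\sigma$ with $(\sigma_1,\dots,\sigma_d)$, and write $x\in\sigma$ if $x$ is a term of the infinite sequence. Put
$$|\sigma|=\sum_{\ell=1}^d(\sigma_\ell-\ell),\qquad \sigma[a]_\ell=\sigma_{\ell+a},\qquad N_\sigma(c)=\max\{\ell:\sigma_\ell\le c\}.$$
Then $\sigma\le\sigma'$ if and only if $N_\sigma\ge N_{\sigma'}$.

The vectors $e_\sigma=e_{\sigma_1}\wedge\dots\wedge e_{\sigma_d}$ form a $K$-basis of $\bigwedge^dK^n\otimes K[z,z^{-1}]$, and $z^ae_\sigma=\pm e_{\sigma[a]}$. Whenever $e_{i_1}\wedge\dots\wedge e_{i_d}=\pm e_\sigma$, we have
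$$N_\sigma(c)=\sum_{\ell=1}^d\big(\lfloor (c-i_\ell)/n\rfloor+1\big).\tag{2.1}$$
So lowering the indices in a wedge product can only lower $\sigma$.

For $\tau\le w$, let $X(\tau,w)$ be the projective variety of the nonzero vectors $p=\sum_{\tau\le\sigma\le w}p_\sigma e_\sigma$ which are decomposable over $K(z)$. The *quantum Schubert variety* $X(w)$ is $X((1,\dots,d),w)$. Its points are polynomial in $z$. With $\omega=(n-d+1,\dots,n)$, the quantum Graßmannian of degree $q$ is $\mathcal Q_q=X(\omega[q])$. The $X(w)$ with $w\le\omega$ are the ordinary Schubert varieties.

We use the following results of Sottile and Sturmfels [23].

- **(F1)** $X(\tau,w)$ is irreducible and Cohen–Macaulay, of dimension $|w|-|\tau|$.
- **(F2)** The monomials indexed by multichains in $[\tau,w]$ form a basis of its homogeneous coordinate ring. Each product $p_\sigma p_{\sigma'}$ is a linear combination of products $p_\alpha p_\beta$ with $\alpha\le\sigma\wedge\sigma'$ and $\beta\ge\sigma\vee\sigma'$.
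- **(F3)** It has a Gröbner degeneration to the toric variety with equations $p_\sigma p_{\sigma'}=p_{\sigma\wedge\sigma'}p_{\sigma\vee\sigma'}$.

By (F2), for each $p\in X(w)$ there is a largest $\tau$ with $p_\tau\ne0$. We call it the *type* of $p$. The *defect* of $p$ is the degree of the greatest common divisor of the $\binom nd$ polynomials which are the components of $p$.

Now fix $\tau\le w$. For $\sigma\ge\tau$, the function $\theta_\sigma=N_\tau-N_\sigma$ is nonnegative and $n$-periodic. Put
$$m=\min_c\theta_w(c).$$
This is the largest integer with $\tau[m]\le w$.

A *cell* is a pair $(x,y)$ with $x\in\tau$, $y\notin\tau$ and $x<y$. A *reflection* is a class of cells under translation by $(n,n)$, viewed as a transposition in the affine symmetric group. Cells $(x_1,y_1),\dots,(x_k,y_k)$ form a *chain* if $x_1<\dots<x_k$ and $y_1<\dots<y_k$. Several of them may represent the same reflection. Let $R(c)$ be the set of cells with $x\le c<y$. We consider sets $S$ of reflections with the following properties.

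- **(S1)** For each $c$, every chain in $R(c)$ whose cells represent elements of $S$ has at most $\theta_w(c)$ cells.
- **(S2)** No larger set satisfies (S1).

A multiset is said to satisfy (S1) if its underlying set does.

**Theorem 1.** *Let $p\in X(w)$ have type $\tau$ and defect $0$. Then*
$$\operatorname{mult}_pX(w)=|\{S: S\text{ satisfies (S1) and (S2)}\}|,\tag{2.2}$$
*and each of these sets has $|w|-|\tau|-m$ elements. The Hilbert series of the tangent cone at $p$ is*
$$\frac1{(1-t)^{|\tau|+m}}\sum_St^{|S|},\tag{2.3}$$
*where the sum is over the finite multisets $S$ satisfying* (S1).

Points of positive defect are covered by Theorem 2.

## 3. Proof of the theorem

We begin by introducing coordinates. Let $U$ and $U'$ be the spans of the $e_x$ with $x\in\tau$ and of the $e_y$ with $y\notin\tau$, respectively. For a $K(z)$-linear map $Y:U\to U'$ put
$$[Y]=(e_{\tau_1}+Ye_{\tau_1})\wedge\dots\wedge(e_{\tau_d}+Ye_{\tau_d}).$$
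Write $p=\sum_jp^{(j)}$ with $p^{(j)}\in\bigwedge^{d-j}U\otimes\bigwedge^jU'$. Then $p^{(0)}=Qe_\tau$ for a Laurent polynomial $Q$, and $p^{(1)}$ corresponds to a map $P:U\to U'$.

If $Q\ne0$, then $p$ is decomposable if and only if $p=Q\,[P/Q]$, that is,
$$Q^{j-1}p^{(j)}=(\text{the vector of signed }j\times j\text{ minors of }P),\qquad j\ge2.\tag{3.1}$$
Multiplication by $Q^{j-1}$ is injective for each $Q\neq0$, so (3.1) expresses $p^{(j)}$ by regular functions of $(Q,P)$. Thus, on $\{Q\ne0\}$, each of our varieties is a closed subvariety of the space of pairs $(Q,P)$.

We normalise the $d(n-d)$ *entries* of $Y$ as follows. They are the coefficients, in $K(z)$, of $e_y$ in $Ye_x$, where $x<y<x+n$. If all entries are regular at $0$, then the expansion of $Y$ at $0$ raises indices. If all entries vanish at $\infty$, then its expansion at $\infty$ lowers indices.

The vector $Q\,[Y]$ belongs to $X(\alpha,\beta)$ if and only if

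- (a) it has no pole at any $\zeta\in K^\times$;
- (b) its expansion at $0$ involves only $e_\sigma$ with $\sigma\ge\alpha$;
- (c) its expansion at $\infty$ involves only $e_\sigma$ with $\sigma\le\beta$.

We have $[Y+Y']=\bigwedge^d(1+Y')[Y]$, where $Y'$ is extended by zero on $U'$. Together with (2.1), this gives the following rule.

$(*)$ *Replace $Q\,[Y]$ by $fQ\,[Y+Y']$. This does not affect* (a) *at $\zeta$ if $f$ is a unit and $Y'$ is regular at $\zeta$. It does not affect* (b) *if $f$ is a unit and the entries of $Y'$ are regular at $0$. It does not affect* (c) *if $f$ is a unit and the entries of $Y'$ vanish at $\infty$.*

Let $N(\tau,w)$ be the affine open subset $p_\tau=1$ of $X(\tau,w)$. Our first claim is a version of the factorisation property of quasi-maps; compare [3, 4].

**Claim 1.** *If $p\in X(w)$ has type $\tau$, then $X(w)$ at $p$ is étale locally isomorphic to $X(\tau)\times N(\tau,w)$ at $(p,e_\tau)$.*

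*Proof.* Let $a$ be the degree of $e_\tau$ in $z$. On $X(w)$, the exponents in $Q$ lie between $-a$ and $m$. Consider pairs
$$Q_-=1+q_{-1}z^{-1}+\dots+q_{-a}z^{-a},\qquad Q_+=1+q_1z+\dots+q_mz^m$$
without a common root. Multiplication of coprime binary forms is étale as a map from an open subset of $\mathbb P^a\times\mathbb P^m$ to $\mathbb P^{a+m}$. Hence the triples $(Q_-,Q_+,P)$ with $Q\,[P/Q]\in X(w)$, where $Q=Q_-Q_+$, form a reduced variety $\tilde X$ which is étale over $X(w)$.

There is a unique partial fraction decomposition
$$P/Q=P_-/Q_-+P_+/Q_+$$
in which the entries of $P_-$ lie in $z^{-1}K[z^{-1}]$ and those of $P_+$ lie in $K[z]$. The passage from $P$ to $(P_-,P_+)$ is a linear isomorphism which depends regularly on $Q_\pm$. By $(*)$, we have $Q\,[P/Q]\in X(w)$ if and only if
$$Q_-[P_-/Q_-]\in X(\tau)\quad\text{and}\quad Q_+[P_+/Q_+]\in N(\tau,w).$$
This identifies $\tilde X$ with an open subset of $X(\tau)\times N(\tau,w)$. The point $p$, normalised by $p_\tau=1$, lifts to a point with $Q_+=1$ and $P_+=0$. ∎

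Let $A$ be the coordinate ring of $N(\tau,w)$. It has two gradings, both coming from torus actions. The *degree* of $p_\sigma$ is the $j$ for which $p_\sigma$ is a coordinate of $p^{(j)}$. Its *weight* is $|\sigma|-|\tau|$. By (F2), the part of degree $0$ is the polynomial ring
$$A_0=K[q_1,\dots,q_m],\qquad q_a=\pm p_{\tau[a]}.$$

We translate the basis (F2) into partitions. We have
$$\theta_\sigma(c)-\theta_\sigma(c-1)=\mathbf 1_{c\in\tau}-\mathbf 1_{c\in\sigma}.$$
So $\sigma\mapsto\theta_\sigma$ identifies $[\tau,w]$ with the periodic functions between $0$ and $\theta_w$ whose step at $c$ is $0$ or $1$ for $c\in\tau$, and $0$ or $-1$ otherwise. The degree of $p_\sigma$ is the number of steps $+1$ in a period. Its weight is the sum of $\theta_\sigma$ over a period.

Given a multichain $\sigma^1\ge\sigma^2\ge\dots>\tau$, let $\lambda^{(c)}$ be the partition with column lengths $\theta_{\sigma^1}(c),\theta_{\sigma^2}(c),\dots$. Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. The basis of $A$ is then indexed by the $n$-periodic sequences of partitions with
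$$\lambda^{(c-1)}\prec\lambda^{(c)}\ \ (c\in\tau),\qquad \lambda^{(c-1)}\succ\lambda^{(c)}\ \ (c\notin\tau),\qquad \lambda^{(c)}_k=0\ \ (k>\theta_w(c)).\tag{3.2}$$
These are cylindric partitions in the sense of [6]. Let $\mathcal C$ be the convex cone of real solutions of (3.2). By (F3), $N(\tau,w)$ degenerates to the affine toric variety whose monomials are the lattice points of $\mathcal C$. In particular, $\dim\mathcal C=|w|-|\tau|$.

**Claim 2.** *Each homogeneous part $A_j$ is a free $A_0$-module of finite rank $r_j$. The Hilbert series of the tangent cone to $N(\tau,w)$ at $e_\tau$ is $(1-t)^{-m}\sum_jr_jt^j$.*

*Proof.* Since $Q=1+q_1z+\cdots$ is an invertible power series, (3.1) shows that $A$ is generated over $A_0$ by the coefficients of $P$. These have degree $1$.

In the toric degeneration, $q_a$ becomes the lattice point with $\lambda^{(c)}=(1^a)$ for all $c$. The only inequalities in (3.2) which are strict at this point have the form $\lambda_a^{(c)}\ge\lambda_{a+1}^{(c\pm1)}$. Hence a face of $\mathcal C$ containing none of $q_1,\dots,q_m$ satisfies an equation $\lambda_a^{(c)}=\lambda_{a+1}^{(c\pm1)}$ for each $a=1,\dots,m$. These equations are triangular in $a$, so they are linearly independent. Therefore $q_1=\dots=q_m=0$ has codimension $m$ in the toric variety.

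By semicontinuity, the same holds in $N(\tau,w)$ at $e_\tau$. The ring $A$ is Cohen–Macaulay and positively graded by weight. So $q_1,\dots,q_m$ is a regular sequence, and $A$ is free over $A_0$.

Finally, let $\mathfrak q=(q_1,\dots,q_m)\subset A_0$. The $k$-th power of the maximal ideal of $e_\tau$ is $\bigoplus_j\mathfrak q^{\max(k-j,0)}A_j$. The associated graded ring is therefore
$$K[q_1,\dots,q_m]\otimes A/\mathfrak qA,\tag{3.3}$$
where each $q_a$ now has degree $1$. ∎

It remains to compute $r_j$. The use of the Robinson–Schensted–Knuth correspondence for such a purpose goes back to Sturmfels [25]. We need its cylindric form, which is due in essence to Sagan and Stanley [21]; see also [2, 16]. We give the argument, since we have to keep track of the lengths of the partitions.

**Claim 3.** *The integer solutions of* (3.2) *are in bijection with the pairs $(S,\gamma)$, where $S$ is a finite multiset satisfying* (S1) *and $\gamma$ is a partition with at most $m$ parts. The degree becomes $|S|$, and the weight becomes $n|\gamma|+\sum_{(x,y)\in S}(y-x)$.*

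*Proof.* We use growth diagrams [5, 13]. For fixed partitions $\mu,\nu$, the rule
$$\lambda_1=\max(\mu_1,\nu_1)+k,\qquad \lambda_i=\max(\mu_i,\nu_i)+\min(\mu_{i-1},\nu_{i-1})-\rho_{i-1}\quad(i\ge2)\tag{3.4}$$
is a bijection from the pairs $(\rho,k)$ with $\rho\prec\mu,\nu$ and $k\ge0$ to the partitions $\lambda\succ\mu,\nu$. It commutes with adding a fixed partition to all of $\lambda,\mu,\nu,\rho$.

Arrange the cells in rows $x$ and columns $y$. The corners of this array correspond to the quadrants $\{x\le a,\ y>b\}$ with $a\le b$. A growth diagram assigns a partition $\lambda(a,b)$ to each corner and a number $k$ to each cell $(x,y)$, in such a way that (3.4) holds with
$$\lambda=\lambda(x,y-1),\quad\mu=\lambda(x-1,y-1),\quad\nu=\lambda(x,y),\quad\rho=\lambda(x-1,y).$$

Given a solution of (3.2), put $\lambda(c,c)=\lambda^{(c)}$ and apply (3.4) backwards, in order of increasing $y-x$. This produces a periodic growth diagram. The partition $\lambda(c,c+b+1)$ is contained in both $\lambda(c,c+b)$ and $\lambda(c+1,c+b+1)$. Hence $\sum_{c=1}^n|\lambda(c,c+b)|$ is weakly decreasing in $b$. From the point where it stays constant, all labels are equal to one partition $\gamma$ and all numbers $k$ vanish. So the numbers $k$ are the multiplicities of a finite multiset $S$ of reflections.

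Conversely, any pair $(S,\gamma)$ determines a periodic growth diagram by the forward rule. Its boundary labels are
$$\lambda^{(c)}=\gamma+\pi^{(c)},$$
where $\pi^{(c)}$ is the Robinson–Schensted–Knuth shape of the restriction of $S$ to $R(c)$. By Schensted's theorem (see [13]), the number of parts of $\pi^{(c)}$ is the maximal length of a chain in $R(c)$ supported on $S$. The number of parts of a sum of two partitions is the larger of their numbers of parts. Hence the last condition in (3.2) holds if and only if $S$ satisfies (S1) and $\gamma$ has at most $m$ parts.

The size of $\pi^{(c)}$ is the number of cells of $S$ in $R(c)$, counted with multiplicity. Summing $|\lambda^{(c)}|-|\lambda^{(c-1)}|$ over the $c\in\tau$ in a period gives the degree. Summing $|\lambda^{(c)}|$ over a period gives the weight. ∎

We can now finish the proof of Theorem 1. By Claim 3, the Hilbert series of $A$ with respect to degree and weight is
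$$\prod_{a=1}^m\frac1{1-s^{an}}\cdot\sum_St^{|S|}s^{\sum(y-x)}.$$
Since $q_a$ has weight $an$, Claim 2 yields
$$\sum_jr_jt^j=\sum_St^{|S|}.\tag{3.5}$$

Let $q$ be the degree of $p$ in $z$. Then $N(\tau,\omega[q])$ is a Schubert variety of the ordinary Graßmannian restricted to its open cell, so it is an affine space. By Claim 1,
$$X(\tau)\text{ and }\mathcal Q_q\text{ agree at }p,\text{ étale locally and up to a smooth factor.}\tag{3.6}$$
If $p$ has defect $0$, it lies in the open subset of $\mathcal Q_q$ formed by the morphisms of degree $q$, which is smooth [24]. Claims 1 and 2, together with (3.5), now give (2.3).

A reflection with $y-x>n\max\theta_w$ violates (S1) by itself, because its cells form a chain. So the sets satisfying (S1) form a finite simplicial complex $\Delta$, and (3.5) is the Hilbert series of its Stanley–Reisner ring. The multiplicity is therefore the number of faces of $\Delta$ of largest cardinality. It remains to show that all maximal faces have $|w|-|\tau|-m$ elements.

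Only cells with bounded $y-x$ play a role in Claim 3. Hence the bijection and its inverse are given by fixed finite expressions in $+$, $-$, $\max$ and $\min$. By homogeneity and continuity, they extend to mutually inverse homeomorphisms
$$\mathcal C\cong\Big(\bigcup_{S\in\Delta}\mathbb R_{\ge0}^S\Big)\times\{\gamma_1\ge\dots\ge\gamma_m\ge0\}.$$
A maximal face $S$ contributes an open subset homeomorphic to $\mathbb R^{|S|+m}$. Thus $|S|+m=\dim\mathcal C=|w|-|\tau|$, and Theorem 1 is proved. ∎

## 4. A product formula for the Hilbert series of the tangent cone

Choose $c$ with $\theta_w(c)=m$. Let $c+i_1<\dots<c+i_d$ and $c+j_1<\dots<c+j_d$ be the terms of $w$ and of $\tau$, respectively, which lie in $\{c+1,\dots,c+n\}$. Since $\theta_w$ is minimal at $c$, we have $\mathbf j\le\mathbf i$. So $\mathbf j$ is a point of the ordinary Schubert variety $X(\mathbf i)$.

Put $\kappa_\ell=|\{k:i_\ell<j_k\}|$. As in [12], consider the families of $d$ nonintersecting lattice paths with east and north steps which join the points $(d+1-\ell,d)$, in some order, to the points $(d-\kappa_\ell,\kappa_\ell+i_\ell)$. Let $G_{\mathbf i,\mathbf j}(t)$ be their generating function with respect to the number of east-north turns.

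By [12, Theorem 2] and [10], the tangent cone to $X(\mathbf i)$ at $e_{\mathbf j}$ has Hilbert series $G_{\mathbf i,\mathbf j}(t)/(1-t)^{|\mathbf i|}$. By [20],
$$G_{\mathbf i,\mathbf j}(1)=(-1)^{\kappa_1+\dots+\kappa_d}\det_{1\le k,\ell\le d}\binom{i_\ell}{k-1-\kappa_\ell}.$$
Finally, put
$$B(t)=\sum_{k\ge0}\binom{d-1}k\binom{n-d-1}kt^k.$$
The cone $C$ of $d\times(n-d)$ matrices of rank at most one has Hilbert series $B(t)/(1-t)^{n-1}$.

**Theorem 2.** *Let $p$ be any point of $X(w)$, of type $\tau$ and defect $g$. The Hilbert series of the tangent cone to $X(w)$ at $p$ is*
$$\frac{G_{\mathbf i,\mathbf j}(t)\,B(t)^{m+g}}{(1-t)^{|w|}}.\tag{4.1}$$
*In particular,*
$$\operatorname{mult}_pX(w)=(-1)^{\kappa_1+\dots+\kappa_d}\binom{n-2}{d-1}^{m+g}\det_{1\le k,\ell\le d}\binom{i_\ell}{k-1-\kappa_\ell}.\tag{4.2}$$

For example, let $d=2$, $n=5$, $\tau=(2,3)$ and $w=(9,11)$. The values of $\theta_w$ at $1,\dots,5$ are $2,3,4,3,3$. So $m=2$, $c=1$, $\mathbf i=(3,5)$ and $\mathbf j=(1,2)$. At $p=e_\tau$ the numerator of (4.1) is $(1+t)(1+2t)^2$, and the multiplicity is $18$.

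*Proof.* Write the Hilbert series of the tangent cone to a variety $Z$ at $p$ as $h(Z,p)/(1-t)^{\dim Z}$. The polynomial $h$ is invariant under étale maps, multiplicative for products, and equal to $1$ at smooth points.

We first show that
$$h(N(\tau,w),e_\tau)=G_{\mathbf i,\mathbf j}(t)\,B(t)^m.\tag{4.3}$$

Let $w'=w[-m]$, so that $\theta_{w'}=\theta_w-m$. For all $\sigma\in[\tau,w']$ we have $N_\sigma(c)=N_\tau(c)$. Multiplying by $z^{N_\tau(c)}$ and renaming $e_{c+i}$ as $e_i$ therefore identifies $N'=N(\tau,w')$ with $N(\mathbf j,\mathbf i)$. This is a cone, on which $Q=1$. By Claim 1, applied to $X(\mathbf i)$, its $h$-polynomial is $G_{\mathbf i,\mathbf j}(t)$.

Now pull back $N(\tau,w)\to\operatorname{Spec}A_0$ along the étale map given by
$$Q=\prod_{a=1}^m(1-z/\zeta_a),\qquad \zeta_1,\dots,\zeta_m\in K^\times\text{ distinct}.$$
The entries of $P$ are polynomials. Expand them in partial fractions:
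$$\frac PQ=P'+\sum_{a=1}^m\frac{R_a}{z-\zeta_a},$$
where $P'$ has polynomial entries and the $R_a$ have constant entries. Let $\rho_a$ be the residue at $\zeta_a$ of the map $P/Q$, written in the basis $e_1,\dots,e_n$. Its entries are those of $R_a$ multiplied by powers of $\zeta_a$. So $P\mapsto(P',\rho_1,\dots,\rho_m)$ is a linear change of coordinates which depends regularly on the $\zeta_a$.

We apply $(*)$ to $Q\,[P/Q]$.

- Condition (a) at $\zeta_a$ says that $(z-\zeta_a)\,[\rho_a/(z-\zeta_a)]$ has no pole. This means that $\rho_a$ has rank at most one.
- Condition (b) always holds.
- Condition (c) holds if and only if it holds for $z^m[P']$. This means that $[P']\in N'$.

The pulled-back family is reduced, being étale over $N(\tau,w)$. Hence, in the new coordinates, it is the constant family with fibre $N'\times C^m$. The change of coordinates preserves degrees, so $\sum_jr_jt^j$ is the Hilbert series of the cone $N'\times C^m$. Claim 2 now gives (4.3).

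By Claim 1, (4.3) and (3.6), it remains to prove that
$$h(\mathcal Q_q,p)=B(t)^g\qquad\text{whenever $p$ has degree $q$ and defect $g$.}$$
We use induction on $g$. For $g=0$ the point is smooth. Otherwise, let $\zeta$ be a root, of multiplicity $k\ge1$, of the greatest common divisor of the components of $p$. The automorphism of $\mathcal Q_q$ given by
$$p(z)\mapsto p'(z)=z^qp(\zeta+1/z)$$
takes $p$ to a point $p'$ of degree $q-k$ and defect $g-k$.

Let $\tau'$ be the type of $p'$. For the pair $\tau'\le\omega[q]$, the minimum of $\theta$ is $k$. It is attained at $c=0$, where $\mathbf i=\omega$. As the Graßmannian is smooth, $G_{\mathbf i,\mathbf j}=1$. Using Claim 1, (4.3) and (3.6) once more, we obtain
$$h(\mathcal Q_q,p)=h(\mathcal Q_q,p')=B(t)^k\,h(X(\tau'),p')=B(t)^k\,h(\mathcal Q_{q-k},p')=B(t)^g.\qquad∎$$

**Remarks.** (1) Suppose that $1<d<n-1$. By (4.2), $p$ is a smooth point of $X(w)$ if and only if $m=g=0$ and $X(\mathbf i)$ is smooth at $e_{\mathbf j}$. For all $d$, the tangent cones of $X(w)$ are Cohen–Macaulay. Indeed, up to polynomial variables, the proof presents their coordinate rings as tensor products of rings of the form (3.3).

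(2) Comparing the two theorems solves an enumeration problem on the cylinder. Let $n=2d$, let $\tau$ consist of the odd integers, and let $w=\tau[k]$. View the cell $(2a+1,2b)$ as an arc joining the integers $a<b$. Then (S1) forbids $k+1$ mutually crossing arcs. Hence the number of maximal $d$-periodic sets of arcs without $k+1$ mutually crossing arcs is
$$\binom{2d-2}{d-1}^k,$$
and each of them has $k(2d-1)$ arcs per period. These sets are the $k$-triangulations of a half-cylinder. For $k=2$, purity was proved in [22].

(3) The closest earlier result to the power of $B(t)$ in (4.1) that we know is that of Ghorpade, Jonov and Sethuraman [7]. They found that the Hilbert series of the principal component of the first jet scheme of $C$ is the square of that of $C$.

(4) Several questions remain open here. We have no bijection between the sets in (2.2) and the tuples of paths counted by (4.2). We have not shown that the tangent cone degenerates to the Stanley–Reisner ring of $\Delta$, only that the Hilbert series agree. Finally, our proofs use the homogeneity of (3.1) in $P$, and they do not apply to flag varieties with more than one step.
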